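\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Exact gluing of $\Z_2$-harmonic spinors and 1-forms]{Exact Gluing of $\Z_2$-Harmonic Spinors and 1-forms on Connected Sums and Torus Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Parker used Nash--Moser theory to glue $\Z_2$-harmonic spinors and 1-forms on connected sums of 3-manifolds, changing the parameters only near the neck. We give a short proof of their theorem by writing down an exact solution. For 1-forms the proof rests on one identity for the metric $dt^2+(1+t^2)g_{S^2}$, and for spinors it rests on pointwise linear algebra. Outside the neck the solution equals the given ones, so the singular set does not move. The same argument proves their torus sum theorem.
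\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diverging sequences of solutions to several gauge-theoretic equations on 3-manifolds have renormalized limits that are two-valued harmonic spinors or 1-forms \cite{Tau,HW}. These $\Z_2$-harmonic spinors and 1-forms are difficult to perturb. If the branching set is held fixed, the linearized equation has an infinite-dimensional cokernel. The deformation theories of Donaldson \cite{Don} and Parker \cite{Par} compensate by moving the branching set, at the cost of a loss of derivatives.

He and Parker \cite{HP} built on these theories to glue solutions on connected sums and torus sums. They construct an approximate solution, prove uniform estimates on degenerating necks, and apply a Nash--Moser theorem. For 1-forms, Chen, He and Yan \cite{CHY} have since proved a connected sum theorem that replaces this analysis by a two-valued version of Calabi's theorem on intrinsically harmonic forms.

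This article proves the gluing theorems of \cite{HP} without either tool. The theorems leave the parameters on the neck free, and we use this freedom to solve the equation there exactly.

\subsection{$\Z_2$-Harmonic Spinors and 1-forms on 3-manifolds}

Let $(Y,g)$ be a closed, connected, oriented Riemannian 3-manifold. Let $\cZ\subset Y$ be a submanifold of codimension 2, possibly empty, and let $\ell\to Y\setminus\cZ$ be a real Euclidean line bundle with its flat connection. All data are smooth. Following \cite{HP}, we consider two equations on $Y\setminus \cZ$.
\begin{enumerate}
\item[(1)] \emph{Spinors.} Let $S$ be the spinor bundle of a spin or $\mathrm{Spin}^c$ structure, with Clifford multiplication $\gamma$ and connection $\nabla^{\mathrm{Spin}}+B$, where $B\in\Omega^1(\mathfrak{so}(S))$. The equation is $\slashed D_B\Phi=0$ for $\Phi\in\Gamma(S\otimes\ell)$. The parameters are $p=(g,B)$.
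\item[(2)] \emph{1-forms.} The equation is $d\Phi=d\star_g\Phi=0$ for $\Phi\in\Omega^1(\ell)$. The only parameter is $p=g$.
\end{enumerate}
Case (2) is the Hodge--de Rham equation on $\Omega^0(\ell)\oplus\Omega^1(\ell)$, with the function component set to zero as in \cite{HP}. In either case, a {\bf generalized $\Z_2$-harmonic spinor} is a triple $(\cZ,\ell,\Phi)$ in which $\Phi\not\equiv0$ solves the equation and $\nabla\Phi\in L^2$.

\begin{defn}
The triple is \emph{smooth} if $\cZ$ is an embedded link and $\ell$ has holonomy $-1$ around each meridian. It is \emph{weakly non-degenerate} if $|\Phi|\ge c\operatorname{dist}(\cdot,\cZ)^{1/2}$ near $\cZ$ for some $c>0$. It is \emph{non-degenerate} if, in addition, $\Phi$ has no zeros in $Y\setminus\cZ$.
\end{defn}

\subsection{Main Results}

For $i=1,2$, let $(\cZ_i,\ell_i,\Phi_i)$ be smooth, weakly non-degenerate generalized $\Z_2$-harmonic spinors on $Y_i$ with parameters $p_i$, both of type (1) or both of type (2). Put $\cZ=\cZ_1\sqcup\cZ_2$. Fix any points $q_i\in Y_i\setminus\cZ_i$ and any open balls $U_i\Subset Y_i\setminus \cZ_i$ around them, and form $Y=Y_1\#Y_2$ inside these balls. We identify presentations of $Y$ that differ by a diffeomorphism equal to the identity outside the $U_i$. Let $\ell\to Y\setminus\cZ$ be the line bundle with $w_1(\ell)=w_1(\ell_1)+w_1(\ell_2)$.

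\begin{thm}\label{maina}
Let $a,b$ be non-zero real numbers. For every $\varepsilon>0$ there are open balls $V_i\Subset U_i$, a presentation
\begin{equation}\label{decomp}
Y=(Y_1\setminus V_1)\cup P\cup(Y_2\setminus V_2),\qquad P\cong[-1,1]\times S^2,
\end{equation}
and a smooth, weakly non-degenerate generalized $\Z_2$-harmonic spinor $(\cZ,\ell,\Phi)$ on $Y$, of the given type and with parameters $p$, such that:
\begin{enumerate}
\item[(i)] $(p,\Phi)$ equals $(p_1,a\Phi_1)$ on $Y_1\setminus V_1$ and $(p_2,b\Phi_2)$ on $Y_2\setminus V_2$;
\item[(ii)] $V_1$, $V_2$ and $P$ have volume less than $\varepsilon$, and $|\Phi|\le C$ on $P$ with $C$ independent of $\varepsilon$.
\end{enumerate}
In case $(1)$ the metric can be chosen independently of $(a,b)$, and $\Phi$ has no zeros in $P$.
\end{thm}

This contains \cite[Thm.~1.3]{HP}, which asks for small perturbations of $\cZ_1\sqcup\cZ_2$ and $a\Phi_1+b\Phi_2$. Here the singular set is not perturbed at all, and the spinor changes only by a bounded amount on a set of arbitrarily small volume.

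For the torus sum, let $K_i$ be knots with tubular neighborhoods $N(K_i)\Subset Y_i\setminus\cZ_i$. Let $\varphi:N(K_1)\to N(K_2)$ be an orientation-reversing diffeomorphism taking $K_1$ to $K_2$. The manifold $Y_K$ is obtained by deleting a thin tube around $K_1$ and its image under $\varphi$, and joining the two boundary tori by $\varphi$.

\begin{thm}\label{mainb}
In case $(1)$, suppose that the bundles $S_i\otimes\ell_i$ are induced by spin structures $\mathfrak s_i$ on $Y_i\setminus\cZ_i$ that correspond under $\varphi$. Let $\ell\to Y_K\setminus\cZ$ be a line bundle obtained by gluing $\ell_1$ and $\ell_2$. Then the conclusions of Theorem \ref{maina} hold on $Y_K$, with solid tori $V_i\Subset N(K_i)$ and $P\cong[-1,1]\times T^2$.
\end{thm}

This contains \cite[Thm.~1.5]{HP}. The knots need not have equal length, and neither metric is rescaled.

\begin{rem}
As in \cite{HP}, the parameters are chosen after $(a,b)$. In case (2) the metric of \cite{HP} depends on $(a,b)$ through the size of the neck, while ours also depends on it through the shape. Some dependence is forced by (i). If one metric served two non-proportional pairs, a linear combination of the two solutions would vanish on $Y_2\setminus U_2$ but not on $Y_1\setminus U_1$, contradicting unique continuation.
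\end{rem}

\subsection{The Method and Earlier Work}

For spinors, we extend $a\Phi_1$ and $b\Phi_2$ across the neck without zeros and then solve the Dirac equation for $B$, which is an algebraic problem. Reading off a connection from a spinor is an idea of Loss and Yau \cite{LY}, who used it for $U(1)$ connections. The $SU(2)$ perturbations that we need already appear in \cite[Sec.~2.3]{HP}, where they cancel a finite-dimensional cokernel.

For 1-forms, the idea of fitting a metric to a closed 1-form and a closed 2-form is due to Calabi \cite{Cal}. It was applied to connected sums by Farber, Katz and Levine \cite{FKL}, and developed for two-valued forms in \cite{CHY} and \cite[Sec.~2.4]{CH}. The closest earlier result is \cite[Thm.~1.3]{CHY}. There one glues the 1-forms alone. One then shows that $\Z_2$-harmonic 1-forms are transitive, checks that transitivity survives the surgery, and obtains a metric from the two-valued Calabi theorem. That result does not treat spinors, and its statement does not say that the metric is unchanged away from the neck.

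We glue the 2-forms $\star\Phi_i$ together with the 1-forms, which removes all of these global steps. Near a point where it is non-zero, a harmonic 1-form and its Hodge dual can be written as $dz$ and $dx\wedge dy$. Slit both charts along a disk in the plane $z=0$ and glue them crosswise, as in the classical slit construction for translation surfaces. The result is the connected sum, and both forms pull back to it. The key point, Lemma \ref{neck}, is that the two pullbacks are Hodge dual for a smooth metric on the neck. This metric is the Ellis wormhole \cite{Ell}, which is also the model neck of \cite[Sec.~3.3]{HP}. The two-sheeted spheroidal coordinates that describe the slit are classical; see \cite{Zip}.

Section \ref{local} collects the local facts, Section \ref{gluing} proves both theorems, and Section \ref{applications} gives two further applications. No result of \cite{HP}, \cite{CHY} or \cite{CH} is used.

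\section{Local Theory}\label{local}

\subsection{Avoiding Zeros}

We quote one theorem, and only in order to allow arbitrary gluing points and knots.

\begin{thm}[{B\"ar \cite[Main Theorem]{Bar}}]
Let $D$ be the Dirac operator of a Dirac bundle over a connected Riemannian $n$-manifold, and let $A$ be a smooth endomorphism of the bundle. If $(D+A)s=0$ and $s\not\equiv0$, then the zero set of $s$ has Hausdorff dimension at most $n-2$.
\end{thm}

This applies to $\Phi_i$ on $Y_i\setminus\cZ_i$, with $D=d+d^\star$ in case (2). Hence $U_i$ contains a point where $\Phi_i\neq0$. Likewise, write $N(K_i)\cong S^1\times D^2$. The zeros of $\Phi_i$ project to a null set in $D^2$, so some circle $S^1\times\{w\}$ contains none of them. Moving $q_i$ or $K_i$ by an isotopy supported in $U_i$ or $N(K_i)$ does not change the sum. We therefore assume from now on that
\begin{equation}\label{nonzero}
\Phi_i(q_i)\neq0,\qquad\text{respectively}\qquad \Phi_i\text{ has no zeros on }K_i.
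\end{equation}

\subsection{Solving for the Connection}

Let $E$ be a Clifford module of real rank 4 over a Riemannian 3-manifold $M$, with a connection $\nabla$ and Dirac operator $D=\gamma\circ\nabla$. Let $\mathfrak{sp}(E)\subset\mathfrak{so}(E)$ consist of the skew endomorphisms that commute with Clifford multiplication. Each fiber of $E$ can be identified with the quaternions $\mathbb H$, so that covectors act by left multiplication and $\mathfrak{sp}(E)$ by right multiplication by $\operatorname{Im}\mathbb H$.

\begin{prop}\label{extension}
Let $P\subset M$ be a compact domain. Suppose that $\Psi\in\Gamma(E)$ has no zeros on $\partial P$ and that $D\Psi=0$ near $M\setminus\Int P$. Then there are $\Phi\in\Gamma(E)$ and $B'\in\Omega^1(\mathfrak{sp}(E))$, with $\Phi-\Psi$ and $B'$ supported in $\Int P$, such that
\[
0<|\Phi|\le|\Psi|+1\ \text{ on }P,\qquad \gamma\circ(\nabla+B')\Phi=0\ \text{ on }M.
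\]
\end{prop}

\begin{proof}
By transversality, a small perturbation $\Phi$ of $\Psi$, supported in $\Int P$, is transverse to the zero section over $P$. Since $4>3$, it has no zeros there. Over $P$, consider the bundle map
\[
L:T^*M\otimes\mathfrak{sp}(E)\to E,\qquad L(\xi\otimes A)=\gamma(\xi)A\Phi .
\]
At each point $\mathfrak{sp}(E)\Phi=\Phi\cdot\operatorname{Im}\mathbb H=\Phi^\perp$. The image of $L$ thus contains the hyperplane $(\gamma(\xi)\Phi)^\perp$ for every unit covector $\xi$. Orthogonal covectors give different hyperplanes, so $L$ is surjective. Since $D\Phi$ is supported in $\Int P$, the form $B'=-L^*(LL^*)^{-1}D\Phi$ extends smoothly by zero, and $D\Phi+L(B')=0$.
\end{proof}

\subsection{Hodge Stars and Flow Boxes}

The first lemma is the familiar correspondence between metrics and conductivities; compare \cite{LU} and \cite[Sec.~2.4]{CH}.

\begin{lm}\label{stars}
Let $g_j$ be metrics on the members of a finite open cover of an oriented 3-manifold, and let $\chi_j$ be a subordinate partition of unity. There is a unique metric $g$ with $\star_g=\sum\chi_j\star_{g_j}$ on 1-forms. Where the $g_j$ all lie within a factor $\Lambda$ of a metric $h$, the metric $g$ lies within a factor of $h$ that depends only on $\Lambda$.
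\end{lm}

\begin{proof}
In an oriented coframe, $\xi\wedge\star_g\eta=A(\xi,\eta)\,e^1\wedge e^2\wedge e^3$ with $A=\sqrt{\det g}\;g^{-1}$. The map $g\mapsto A$ is a diffeomorphism of the cone of positive definite symmetric matrices, with inverse $g=(\det A)A^{-1}$. This cone is convex, so $\sum\chi_jA_j$ comes from a unique metric. For the last claim, use an $h$-orthonormal coframe. The $A_j$ then lie in a compact convex subset of the cone that depends only on $\Lambda$.
\end{proof}

\begin{lm}\label{flowbox}
Let $\nu$ be a closed and coclosed 1-form on an oriented Riemannian 3-manifold, with $\nu(q)\neq0$. There are oriented coordinates centered at $q$ in which $\nu=dz$ and $\star\nu=dx\wedge dy$.
\end{lm}

\begin{proof}
Write $\nu=dz$ with $z(q)=0$. Choose coordinates $x,y$ on the surface $\{z=0\}$, centered at $q$, and extend them to be constant along the gradient lines of $z$. Contraction with the gradient annihilates $\star\nu$, so $\star\nu=f\,dx\wedge dy$ with $f\ne0$. Since $\star\nu$ is closed, $f=f(x,y)$. Now replace $x$ by $\int_0^xf(s,y)\,ds$. The coordinates are oriented because $dx\wedge dy\wedge dz=|\nu|^2\vol$.
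\end{proof}

\section{Gluing Constructions}\label{gluing}

Smoothness, weak non-degeneracy and the condition $\nabla\Phi\in L^2$ concern only a neighborhood of $\cZ$, so they follow from (i). It therefore suffices to construct a solution satisfying (i) and (ii).

\subsection{Spinors}

\begin{proof}[Proof of Theorem \ref{maina} (spinor case)]
By \eqref{nonzero}, there are balls $V_i\Subset U_i$ around $q_i$, of volume less than $\varepsilon$, on whose closures $\Phi_i$ has no zeros. Write $Y$ as in \eqref{decomp}. The spin or $\mathrm{Spin}^c$ structures and the bundles $\ell_i$ are trivial over $U_i$, so they extend across $P$. Choose any metric $g'$ that agrees with $g_i$ near $Y_i\setminus V_i$ and gives $P$ volume less than $\varepsilon$. In the $\mathrm{Spin}^c$ case, also extend the connections on the determinant lines.

Let $\chi_1,\chi_2$ be cut-off functions with disjoint supports, such that $\chi_i=1$ near $Y_i\setminus V_i$ and $g'=g_i$ on the support of $\chi_i$. Put
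\[
B_0=\chi_1B_1+\chi_2B_2,\qquad\Psi=a\chi_1\Phi_1+b\chi_2\Phi_2 .
\]
Proposition \ref{extension} applies with $M=Y\setminus\cZ$, $E=S\otimes\ell$ and $D=\slashed D_{B_0}$. It gives a spinor $\Phi$ that is harmonic for $p=(g',B_0+B')$ and satisfies (i). On $P$ we have $0<|\Phi|\le|a|\sup_{U_1}|\Phi_1|+|b|\sup_{U_2}|\Phi_2|+1$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainb}]
Take the $V_i$ to be thin tubes around the $K_i$, on whose closures $\Phi_i$ has no zeros. By hypothesis $\mathfrak s_1$ and $\mathfrak s_2$ agree on the two boundary tori, so they glue to a spin structure on $Y_K\setminus\cZ$. Its spinor bundle is $S\otimes\ell$, where $S$ restricts to $S_i$ on $Y_i\setminus V_i$. The rest of the preceding proof applies unchanged.
\end{proof}

\subsection{The Model Neck}

Put $\rho=\sqrt{1+t^2}$ and orient $\R\times S^2$ by $dt\wedge\vol_{S^2}$. For $\delta>0$ define a metric on $\R\times S^2$ and a smooth map to $\R^3$ by
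\[
h_\delta=\delta^2\bigl(dt^2+\rho^2g_{S^2}\bigr),\qquad
\pi_\delta(t,u)=\delta\,(\rho u_1,\ \rho u_2,\ tu_3).
\]
For $t>0$, let $Q_t$ be the solid ellipsoid $\{(x^2+y^2)/\rho^2+z^2/t^2\le\delta^2\}$.

\begin{lm}\label{neck}
We have $|\pi_\delta^*dz|_{h_\delta}\le1$ and
\begin{equation}\label{identity}
\star_{h_\delta}\,\pi_\delta^*dz=\pi_\delta^*(dx\wedge dy).
\end{equation}
On each of the halves $\{t>0\}$ and $\{t<0\}$, the map $\pi_\delta$ is an orientation-preserving embedding that takes $\{t\}\times S^2$ onto $\partial Q_{|t|}$.
\end{lm}

\begin{proof}
By scaling we may take $\delta=1$. In spherical coordinates, $z=t\cos\phi$ and $x+iy=re^{i\theta}$ with $r=\rho\sin\phi$. The coframe $e^1=dt$, $e^2=\rho\,d\phi$, $e^3=r\,d\theta$ is oriented and orthonormal, and
\begin{equation}\label{CR}
dz=\cos\phi\;e^1-\tfrac t\rho\sin\phi\;e^2,\qquad dr=\tfrac t\rho\sin\phi\;e^1+\cos\phi\;e^2 .
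\end{equation}
Hence $\star dz=dr\wedge e^3=dx\wedge dy$ and $|dz|^2=\cos^2\phi+(t/\rho)^2\sin^2\phi\le1$. These formulas extend to the poles by continuity.

It follows that $dx\wedge dy\wedge dz=|dz|^2\vol$ is positive for $t\neq0$, so $\pi_1$ is an orientation-preserving local diffeomorphism there. For fixed $t\ne0$ it is the restriction of an invertible linear map taking $S^2$ to $\partial Q_{|t|}$. These ellipsoids are strictly nested, so $\pi_1$ is injective on each half.
\end{proof}

\subsection{1-Forms}

\begin{proof}[Proof of Theorem \ref{maina} (1-form case)]
Put $\nu_1=a\Phi_1$ and $\nu_2=b\Phi_2$, and trivialize $\ell_i$ over $U_i$. By \eqref{nonzero} and Lemma \ref{flowbox}, there are oriented charts in $U_i$, centered at $q_i$, in which
\begin{equation}\label{charts}
\nu_i=dz,\qquad\star_{g_i}\nu_i=dx\wedge dy .
\end{equation}
Take $\delta$ so small that both charts contain $Q_3$.

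\smallskip
\noindent\underline{Step 1: the forms.} Build $Y$ from the three open pieces
\[
Y_1\setminus Q_1,\qquad N=(-3,3)\times S^2,\qquad Y_2\setminus Q_1 .
\]
Use $\pi_\delta$ to identify $\{-3<t<-1\}$ with the shell $\Int Q_3\setminus Q_1$ in $Y_1$, and $\{1<t<3\}$ with the same shell in $Y_2$. By Lemma \ref{neck} this is the oriented connected sum. It has the form \eqref{decomp} with $V_i=\Int Q_2$ and $P=[-2,2]\times S^2$. Extending the $\ell_i$ trivially over $N$ gives $\ell$. Define
\[
(\Phi,\omega)=\begin{cases}(\nu_i,\ \star_{g_i}\nu_i)&\text{on }Y_i\setminus (Q_1\cup\cZ_i),\\[2pt]
\bigl(\pi_\delta^*dz,\ \pi_\delta^*(dx\wedge dy)\bigr)&\text{on }N.\end{cases}
\]
By \eqref{charts} the definitions agree on the overlaps. Both forms are closed.

\smallskip
\noindent\underline{Step 2: the metric.} Each of $g_1$, $h_\delta$, $g_2$ satisfies $\star\Phi=\omega$ on its own piece, the middle one by \eqref{identity}. Choose a subordinate partition of unity whose middle function equals $1$ for $|t|\le\frac54$ and vanishes for $|t|\ge\frac74$. Lemma \ref{stars} then gives a metric $g'$ on $Y$ with $\star_{g'}\Phi=\omega$, equal to $g_i$ on $Y_i\setminus V_i$. Thus $d\Phi=d\star_{g'}\Phi=0$, and (i) holds.

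\smallskip
\noindent\underline{Step 3: the size of the neck.} On the compact set $\{1\le|t|\le2\}$, the pullback of the Euclidean metric by $\pi_\delta$ is comparable to $h_\delta$. The constant is independent of $\delta$, because both metrics scale by $\delta^2$. Each $g_i$ is comparable to the Euclidean metric near the origin of its chart. By Lemma \ref{stars}, $g'$ is therefore comparable to $h_\delta$ on $P$, uniformly in $\delta$. So $V_1$, $V_2$ and $P$ have volume $O(\delta^3)$, and $|\Phi|_{g'}\le C$ on $P$ by Lemma \ref{neck}. Taking $\delta$ small gives (ii).
\end{proof}

\begin{rem}
On $P$ the form $\Phi$ vanishes exactly along the circle $\{t=u_3=0\}$, which is the edge of the slit. The bundle $\ell$ extends over this circle, so these are ordinary zeros, which weak non-degeneracy allows.
\end{rem}

\begin{rem}
The construction does not use the regularity of $\cZ_i$. It also works in every dimension $n\ge3$: replace $e^3$ by $r^{n-2}\vol_{S^{n-2}}$ in Lemma \ref{neck}, and use $g=(\det A)^{1/(n-2)}A^{-1}$ in Lemma \ref{stars}.
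\end{rem}

\section{Examples and Applications}\label{applications}

\subsection{Spinors with Prescribed Singular Set}

The existence results \cite[Cors.~1.10 and 1.11]{HP} produce certain families of singular links by gluing. Proposition \ref{extension} produces every possible link directly.

\begin{prop}
Let $\cZ$ be a link in a closed oriented 3-manifold, and let $\ell$ be a real line bundle on its complement with holonomy $-1$ around each meridian. Then for some $(g,B)$ there is a smooth, non-degenerate $\Z_2$-harmonic spinor $(\cZ,\ell,\Phi)$.
\end{prop}

\begin{proof}
Fix a spin structure, and a metric equal to $ds^2+|dw|^2$ on a tube $(\R/2\pi\Z)\times D^2$ around each component. In a parallel frame on the tube, sections of $S\otimes\ell$ are $\C^2$-valued functions that change sign around the meridian. Around the longitude they are multiplied by $e^{2\pi ik}$, where $k\in\{0,\frac12\}$. The Dirac operator is
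\[
\slashed D=\begin{pmatrix}i\partial_s&-2\partial_w\\2\partial_{\bar w}&-i\partial_s\end{pmatrix},
\]
so $\Psi=(e^{iks}w^{1/2},0)$ is harmonic for $B_0=-ik\,ds$. Moreover $|\Psi|=|w|^{1/2}$ and $\nabla\Psi\in L^2$. Cut off $\Psi$ and $B_0$ near the boundary of the tubes, and apply Proposition \ref{extension} with $P$ the complement of thinner open tubes.
\end{proof}

\subsection{Torus Sums of 1-Forms}

For 1-forms, \cite[Rem.~1.6]{HP} obtains torus sums of products $S^1\times\Sigma_i$ along circle fibers. Slitting along an annulus instead of a disk gives a more general statement.

\begin{prop}
In case $(2)$, suppose that along each $K_i$ the bundle $\ell_i$ is trivial, $\Phi_i$ has no zeros, and $\Phi_i(TK_i)=0$. Then conclusions {\rm(i)} and {\rm(ii)} of Theorem \ref{maina} hold for a $\Z_2$-harmonic 1-form on the torus sum that matches the framings given by the leaves of $\ker\Phi_i$.
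\end{prop}

\begin{proof}
Put $\nu_1=a\Phi_1$ and $\nu_2=b\Phi_2$. Near $K_i$ we have $\nu_i=dz$ with $z=0$ on $K_i$, and $\{z=0\}$ is an annulus. The proof of Lemma \ref{flowbox} gives coordinates satisfying \eqref{charts}, with $y\in\R/\Z$ and $K_i=\{x=z=0\}$. On $\R\times S^1\times\R/\Z$, put
\[
h_\delta=\delta^2(dt^2+\rho^2d\phi^2)+dy^2,\qquad\pi_\delta(t,\phi,y)=(\delta\rho\sin\phi,\ y,\ \delta t\cos\phi).
\]
The computation \eqref{CR}, with $x$ in place of $r$ and $e^3=dy$, proves Lemma \ref{neck} for this neck. Here $Q_t$ is the solid torus $\{x^2/\rho^2+z^2/t^2\le\delta^2\}$. Steps 1--3 now apply as written, with volumes $O(\delta^2)$. The gluing map is $(x,y,z)\mapsto(x,y,-z)$, which matches the two framings.
\end{proof}

\end{document}
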